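\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Calculating Ramsey numbers of paths by enclosing neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a result about paths in graphs with large neighbourhoods, and apply it to Ramsey numbers. The result says that if every set of $a$ vertices in a graph has at least $b+2a-3$ neighbours, then some path contains $b$ vertices together with all their neighbours.

We deduce that if $H$ has chromatic number $k\geq 2$, then $R(P_n,H)=(k-1)(n-1)+\sigma(H)$ whenever $n\geq 1+\frac{k}{k-1}(|H|-k)$. This bound on $n$ is exactly optimal for every value of $|H|$ and $k$. In particular $n\geq 2|H|-3$ is always enough, which improves the bound $4|H|$ of Pokrovskiy and Sudakov and settles the remaining cases of a conjecture of Allen, Brightwell, and Skokan. We also show that for $k\geq 3$, Pokrovskiy's formula for $R(P_n,P_n^k)$ remains true when the power of a path is replaced by the Tur\'an graph containing it.
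\end{abstract}

\section{Introduction}

Ramsey Theory studies the structures which must appear in every colouring of a large enough object. For graphs $G$ and $H$, the \emph{Ramsey number} $R(G,H)$ is the least $N$ such that any colouring of the edges of $K_N$ with red and blue has a red $G$ or a blue $H$. Exact values are rare. An early one is due to Gerencs\'er and Gy\'arf\'as~\cite{GG}, who found $R(P_n,P_m)$, where $P_n$ is the path on $n$ vertices.

Let $\sigma(H)$ be the least order of a colour class in a proper vertex colouring of $H$ with $\chi(H)$ colours. Burr~\cite{Burr} observed that for $n\geq\sigma(H)$ we have
\begin{equation}\label{eq:Burr}
R(P_n,H)\geq(\chi(H)-1)(n-1)+\sigma(H).
\end{equation}
The colouring which shows this has $\chi(H)-1$ red cliques of order $n-1$ and one of order $\sigma(H)-1$, with blue edges between them. Following Burr and Erd\H{o}s~\cite{BE}, we say that $P_n$ is \emph{$H$-good} if equality holds in~(\ref{eq:Burr}).

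Write $K_{m_1,\dots,m_k}$ for the complete multipartite graph with parts of orders $m_1,\dots,m_k$, and $K_m^t$ for the one with $t$ parts of order $m$. Pokrovskiy~\cite{Pok} showed that a 2-edge-coloured complete graph has a partition into $t-1$ red paths and a blue balanced complete $t$-partite graph. From this and a version for red-connected colourings he obtained the following. The case $t=2$ of part (a) is due to H\"aggkvist~\cite{Hag}, and $P_n^k$ denotes the $k$th power of $P_n$.

\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{thm:Pok}\
\begin{enumerate}[\normalfont(a)]
\item $R(P_n,K_m^t)\leq(t-1)(n-1)+t(m-1)+1$, with equality if $m\equiv1\pmod{n-1}$.
\item $R(P_n,P_n^k)=k(n-1)+\left\lfloor\frac{n}{k+1}\right\rfloor$ for $n\geq k+1$.
\end{enumerate}
\end{theorem}

Part (b) says that $P_n$ is $P_n^k$-good. The paper~\cite{Pok} closes by suggesting that its methods might apply to the following conjecture.

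\begin{conjecture}[Allen, Brightwell, and Skokan, \cite{ABS}]\label{conj:ABS}
The path $P_n$ is $H$-good whenever $n\geq\chi(H)|H|$.
\end{conjecture}

The conjecture is trivial for $\chi(H)=1$. For $\chi(H)\geq4$ it follows from the next theorem, in which $C_{\geq n}$ stands for any cycle of length at least $n$.

\begin{theorem}[Pokrovskiy and Sudakov, \cite{PS}]\label{thm:PS}
If $m_1\leq\dots\leq m_k$ and $n\geq3m_k+5m_{k-1}$, then $R(C_{\geq n},K_{m_1,\dots,m_k})=(k-1)(n-1)+m_1$. Consequently $P_n$ is $H$-good whenever $n\geq4|H|$.
\end{theorem}

Pokrovskiy and Sudakov noted that the constant $4$ cannot be lowered below $2$. Botler, Moreira, and de Souza~\cite{BMS} lowered it to $2+\varepsilon$ for very unbalanced graphs, namely for $H=K_{m_1,\dots,m_k}$ with $\varepsilon m_i\geq2m_{i-1}^2$ for all $i\geq 2$. To our knowledge $4|H|$ has remained the best general bound, and Conjecture~\ref{conj:ABS} has remained open for $\chi(H)\in\{2,3\}$.

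In this paper we find the optimal bound for every order and every chromatic number.

\begin{theorem}\label{thm:good}
Let $h\geq k\geq2$, and let $H$ be a graph with $h$ vertices and chromatic number $k$. Then $P_n$ is $H$-good whenever
\begin{equation}\label{eq:threshold}
n\geq1+\frac{k(h-k)}{k-1}.
\end{equation}
For every $h>k\geq2$ there is such a graph $H$ for which $P_n$ is not $H$-good when $n$ is the largest integer violating~(\ref{eq:threshold}).
\end{theorem}

The right-hand side of~(\ref{eq:threshold}) is at most $2h-3$, so Conjecture~\ref{conj:ABS} is true. The factor $\chi(H)$ in the conjecture can in fact be replaced by $\chi(H)/(\chi(H)-1)$.

We deduce Theorem~\ref{thm:good} from a bound which holds for all values of the parameters.

\begin{theorem}\label{thm:multi}
For all $n,k\geq2$ and $1\leq m_1\leq\dots\leq m_k$ we have
$$R(P_n,K_{m_1,\dots,m_k})\leq\max\Big\{(k-1)(n-1)+m_1,\ \ k(m_k-1)+3\sum_{i<k}(m_i-1)+1\Big\}.$$
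\end{theorem}

This has the following consequences, which should be compared with Theorems~\ref{thm:Pok} and~\ref{thm:PS}. The \emph{Tur\'an graph} $T_{r}(n)$ is the complete $r$-partite graph on $n$ vertices whose parts differ in order by at most one.

\begin{corollary}\label{cor:main}\
\begin{enumerate}[\normalfont(a)]
\item If $k\geq 2$, $m_1\leq\dots\leq m_k$ and $n\geq2m_k+2m_{k-1}-3$, then $P_n$ is $K_{m_1,\dots,m_k}$-good. In particular $R(P_n,K_m^t)=(t-1)(n-1)+m$ for $n\geq4m-3$.
\item $R(P_n,T_{k+1}(n))=k(n-1)+\left\lfloor\frac n{k+1}\right\rfloor$ for $k\geq3$ and $n\geq k+1$.
\end{enumerate}
\end{corollary}

Since $T_{k+1}(n)$ contains $P_n^k$, part (b) strengthens Theorem~\ref{thm:Pok}(b) for $k\geq3$. We will see that the corresponding statement for $k=1$ is false. Our method also improves Theorem~\ref{thm:PS} for long cycles.

\begin{theorem}\label{thm:cycle}
If $k\geq 2$, $m_1\leq\dots\leq m_k$ and $n\geq\max\{3,\,2m_k+3m_{k-1}-3\}$, then $R(C_{\geq n},K_{m_1,\dots,m_k})=(k-1)(n-1)+m_1$.
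\end{theorem}

All these results come from one theorem about uncoloured graphs. We say that a path or cycle \emph{encloses} a vertex $v$ if it contains $v$ and every neighbour of $v$. A \emph{neighbour} of a set $S$ is a vertex outside $S$ which is adjacent to some vertex of $S$.

\begin{theorem}\label{thm:enclose}
Let $a,b\geq1$, and let $G$ be a graph with at least $a$ vertices.
\begin{enumerate}[\normalfont(a)]
\item If every set of $a$ vertices has at least $b+2a-3$ neighbours, then some path encloses at least $b$ vertices.
\item If every set of $a$ vertices has at least $b+3a-3$ neighbours, then some cycle, or some path of order at most $2$, encloses at least $b$ vertices.
\end{enumerate}
\end{theorem}

The vertices enclosed by a red path are joined in blue to everything outside it. They can therefore serve as one part of a blue multipartite graph. In the partitions of~\cite{Pok} the red paths are disjoint from the blue graph, whereas here a whole part may lie on a red path. This is where the saving over Theorem~\ref{thm:Pok}(a) comes from.

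The proof of Theorem~\ref{thm:enclose} is based on P\'osa's rotations~\cite{Posa}. As in~\cite{Pok}, we choose an extremal configuration and allow vertices to be discarded from the end of its path. From~\cite{PS} we take the idea of setting aside a largest poorly expanding set, and the induction on the number of parts. The new ingredients are a sharper estimate for the neighbourhood of a subset of the rotation endpoints, and a weighting which lets the poorly expanding set stay on the path.

The paper is organised as follows. Section~\ref{sec:prelim} contains notation and the lemma about rotations. Theorem~\ref{thm:enclose} is proved in Section~\ref{sec:enclose}, and the results on Ramsey numbers in Section~\ref{sec:Ramsey}. In Section~\ref{sec:remarks} we discuss what remains open. There we also show that $n\geq2m$ does not suffice for $P_n$ to be $K_{m,m}$-good.

\section{Preliminaries}\label{sec:prelim}

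We write $N(S)$ for the set of neighbours of $S$, so that $N(S)\cap S=\emptyset$, and we let $N[S]=S\cup N(S)$. Paths are nonempty and are directed from their \emph{start} to their \emph{end}. The number of vertices of a path $P$ is $|P|$. Given a path and a set $S$ of its vertices, $S^+$ is the set of successors and $S^-$ the set of predecessors of vertices of $S$. The end has no successor and the start has no predecessor. The \emph{path-neighbours} of a vertex are its predecessor and its successor.

Let $Q=u_1\dots u_\ell$ be a path, and suppose that $u_iu_\ell$ is an edge, where $i\leq\ell-1$. The \emph{rotation} of $Q$ at \emph{position} $i$, or with \emph{pivot} $u_i$, is the path
$$u_1\dots u_iu_\ell u_{\ell-1}\dots u_{i+1}.$$
For $i=\ell-1$ this is $Q$ itself. A rotation is undone by rotating again with the same pivot.

To show the idea behind Theorem~\ref{thm:enclose}, we first prove part (a) for $a=1$. Here $G$ has minimum degree at least $b-1$. Take a longest path. Its end has at least $b-1$ neighbours, all on the path, and rotating at these gives longest paths with $b-1$ different ends. These ends and the start are all enclosed.

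For larger $a$ we must use the neighbours of several ends at once. These are ends of different paths, so two of their neighbours may lead to the same new end. The next lemma shows that for a suitable set of $s$ ends, this costs us at most $s-1$ vertices.

Fix a path $P$ and a set $F$ of vertices. A path is \emph{derived} from $P$ if it can be obtained from $P$ by a sequence of rotations whose pivots lie outside $F$. All derived paths have the same vertex set and the same start. Replacing $P$ by a derived path does not change the family of derived paths.

\begin{lemma}\label{lem:rot}
Let $X$ be the set of ends of the paths derived from $P$, and let $1\leq s\leq|X|$. Then there are a set $X_0\subseteq X$ with $|X_0|=s$ and a derived path $Q$ ending in $X_0$ such that
$$\big(N(X_0)\cap V(P)\big)\setminus F\subseteq X^-\cup X_0^+,$$
where predecessors and successors are taken along $Q$.
\end{lemma}

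\begin{proof}
All rotations in this proof have their pivots outside $F$. We list the derived paths as $Q_1,Q_2,\dots$ and write $\mathcal Q_j=\{Q_1,\dots,Q_j\}$. Let $Q_1=P$. Given $\mathcal Q_j$, consider the rotations which take a path in $\mathcal Q_j$ to a path outside $\mathcal Q_j$. Choose one whose position is as large as possible, and let $Q_{j+1}$ be its result. We claim that the following holds for every $j$.
\begin{itemize}
\item[$(*)$] If $R\in\mathcal Q_j$ has a rotation at position $i$ which is not in $\mathcal Q_j$, then $R$ and $Q_j$ agree in their first $i$ positions.
\end{itemize}
This is clear for $j=1$. Suppose that it holds for $j$, and that $Q_{j+1}$ is the rotation of $R'\in\mathcal Q_j$ at position $i'$. Then $Q_j$, $R'$ and $Q_{j+1}$ agree in their first $i'$ positions. Let $R\in\mathcal Q_{j+1}$ have a rotation at position $i$ which is not in $\mathcal Q_{j+1}$. If $R=Q_{j+1}$ there is nothing to prove. Otherwise $i\leq i'$ by the choice of $i'$, and $R$ agrees with $Q_j$ in the first $i$ positions. Hence it agrees there with $Q_{j+1}$ too. This proves $(*)$.

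Each step adds at most one new end, so for some $j$ the set $X_0$ of ends of the paths in $\mathcal Q_j$ has order $s$. Let $Q=Q_j$ and let $y\in(N(X_0)\cap V(P))\setminus F$. If $y$ has a path-neighbour on $Q$ which lies in $X_0$, then $y\in X^-\cup X_0^+$. So suppose that it has none.

A rotation changes the path-neighbours only of the old end, the new end and the pivot. Before the rotation, the pivot is a path-neighbour of the new end. Thus, in any sequence of rotations which starts from $Q$ and stays in $\mathcal Q_j$, the path-neighbours of $y$ never change. Every path of $\mathcal Q_j$ is reached by such a sequence, so $y$ has the same path-neighbours on all of them.

Choose $R\in\mathcal Q_j$ whose end is adjacent to $y$. Let $i$ be the position of $y$ on $R$, and let $z$ be its successor there. The rotation of $R$ at position $i$ ends at $z$, so $z\in X$. Since $z$ is a path-neighbour of $y$ on $Q$, we have $z\notin X_0$, and so this rotation is not in $\mathcal Q_j$. By $(*)$, the paths $R$ and $Q$ agree up to $y$. Therefore $z$ is also the successor of $y$ on $Q$, which gives $y\in X^-$.
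\end{proof}

For $s=|X|$ and $F=\emptyset$, Lemma~\ref{lem:rot} is P\'osa's lemma.

\section{Enclosing vertices with a path}\label{sec:enclose}

In this section we prove Theorem~\ref{thm:enclose}. Let $P$ be a path and $A$ a set of vertices, not necessarily contained in $P$. A \emph{run} of $A$ is a maximal subpath of $P$ with all its vertices in $A$. A run is \emph{heavy} if it consists of a single vertex and this vertex is enclosed by $P$. Heavy runs have \emph{weight} $2$, and all other runs have weight $1$. Let $w(P,A)$ be the total weight of those runs of $A$ which do not contain the end of $P$, and define
$$\Phi(P,A)=2|A|-2|N(A)|+w(P,A).$$

\begin{proof}[Proof of Theorem~\ref{thm:enclose}]
Choose a path $P$ and a set $A\subseteq V(G)$ with the following properties.
\begin{enumerate}[(I)]
\item $|A|<a$, neither the start nor the end of $P$ is in $A$, and $\Phi(P,A)\geq0$.
\item $|A|$ is as large as possible, subject to (I).
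\item $|P|$ is as large as possible, subject to (I) and (II).
\end{enumerate}
This is possible, since a one-vertex path and the empty set satisfy (I).

We consider the paths derived from $P$ with $F=N[A]$. Let $X$ be the set of their ends, and let $E$ be the set of vertices enclosed by $P$. A rotation with pivot outside $N[A]$ deletes an edge and adds an edge, and neither of these edges meets $A$. So it preserves the runs of $A$ and their weights, and its new end is not in $A$. Hence $X\cap A=\emptyset$, and we may replace $P$ by any derived path without affecting (I)--(III), $X$ or $E$.

\begin{claim}\label{cl:stuck}
Let $v$ be the start of $P$ or a vertex of $X$. Then all neighbours of $v$ lie in $V(P)\cup A$. In particular $v\in E\cup N(A)$.
\end{claim}

\begin{proof}
Otherwise some derived path can be extended at $v$ by a vertex outside $A$. The runs of $A$ stay the same and their weights do not decrease, contradicting (III).
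\end{proof}

\begin{claim}\label{cl:large}
We have $|A|+|X|\geq a$.
\end{claim}

\begin{proof}
Suppose not, and let $A'=A\cup X$, so that $|A|<|A'|<a$. We will find a path $P'$ such that $P'$ and $A'$ satisfy (I), contradicting (II).

If $|P|=1$, then $w(P,A)=0$, and $N(A')\subseteq N(A)$ by Claim~\ref{cl:stuck}. Thus $|N(A')|\leq|A|$, and we can take $P'$ to be any single vertex outside $A'$.

From now on let $P=v_1\dots v_\ell$ with $\ell\geq2$. Then $v_1\notin A'$ and $v_\ell\in X$. Every vertex of $N(A')\setminus N(A)$ lies in $N(X)\setminus N[A]$, and it lies on $P$ by Claim~\ref{cl:stuck}. We apply Lemma~\ref{lem:rot} with $s=|X|$ and replace $P$ by the resulting path. This lets us assume that every vertex of $N(A')\setminus N(A)$ is a path-neighbour of a vertex of $X$.

We first compare $\Phi(P,A')$ with $\Phi(P,A)$. A run of $A'$ which does not meet $X$ is also a run of $A$, with the same weight. For a run $M$ of $A'$ which meets $X$, we define the following numbers.
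\begin{itemize}
\item $x=|V(M)\cap X|$ and $e=|V(M)\cap X\cap N(A)|$.
\item $f$ is the number of vertices which come immediately before or after $M$ on $P$ and are not in $N(A)$.
\item $w_0$ is the total weight of the runs of $A$ contained in $M$.
\item $w_1$ is the weight of $M$ if $v_\ell\notin V(M)$, and $w_1=0$ if $v_\ell\in V(M)$.
\end{itemize}
Let $g(M)=2x+2e-2f+w_1-w_0$. Summing over the runs which meet $X$, we have $|N(A')|\leq|N(A)|-\sum e+\sum f$, and therefore
\begin{equation}\label{eq:gain}
\Phi(P,A')\geq\Phi(P,A)+\sum_Mg(M).
\end{equation}
Each $M$ consists of $r\geq1$ runs of $X$ alternating with $j\geq0$ runs of $A$.

Suppose that $j\geq1$. Then each of the $r$ runs of $X$ contains a vertex of $N(A)$, so $x\geq e\geq r$. Also $w_0\leq2j$. Exactly $r-j+1$ of the two endpoints of $M$ are in $X$, and only these can contribute to $f$. If $v_\ell\notin V(M)$, this gives
$$g(M)\geq4r-2(r-j+1)+1-2j=2r-1\geq1.$$
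If $v_\ell\in V(M)$, then $f\leq r-j$, and so $g(M)\geq4r-2(r-j)-2j=2r\geq2$.

Suppose that $j=0$, so that $w_0=0$. If $v_\ell\in V(M)$, then $f\leq1$ and $g(M)\geq2(x+e)-2$. Otherwise $f\leq2$ and $g(M)\geq2(x+e)-4+w_1$. In both cases $g(M)\geq1$ when $x+e\geq2$. The remaining possibility is that $M$ is a single vertex outside $N(A)$. By Claim~\ref{cl:stuck} such a run is heavy, and so $g(M)\geq0$ in both cases.

Together with~(\ref{eq:gain}), this shows that $\Phi(P,A')\geq0$. It also shows the following.
\begin{itemize}
\item[$(\dagger)$] If $\Phi(P,A')=0$, then every run of $A'$ which meets $X$ is a single vertex outside $N(A)$.
\end{itemize}

It remains to move the end of the path out of $A'$. Let $Z$ be the run of $A'$ containing $v_\ell$, and let $D$ be the set of vertices which form heavy runs of $A'$ other than $Z$.

\textbf{Case 1:} There are no edges between $Z$ and $D$. Let $P'$ be obtained from $P$ by deleting $Z$. Neither endpoint of $P'$ is in $A'$, and $P'$ still encloses every vertex of $D$. Hence $\Phi(P',A')=\Phi(P,A')\geq0$, as required.

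\textbf{Case 2:} There is an edge between $Z$ and $D$. Let $v_p$ be the last vertex of $Z$ which has a neighbour in $D$, and let $v_i\in D$ be such a neighbour. Since $v_i$ forms a run by itself, we have $v_{i+1}\notin A'$. Let
$$P'=v_1\dots v_iv_pv_{p-1}\dots v_{i+1}.$$
Neither endpoint of $P'$ is in $A'$. The runs of $A'$ on $P'$ are the same as on $P$, except that $v_i$ and what is left of $Z$ now form one run, of weight $1$. The deleted vertices $v_{p+1},\dots,v_\ell$ have no neighbours in $D$, so the other heavy runs stay heavy. Therefore $\Phi(P',A')\geq\Phi(P,A')-1$.

We are done unless $\Phi(P,A')=0$. In that case $(\dagger)$ shows that $p=\ell$ and that $X\cap N(A)=\emptyset$. Since $v_i$ is adjacent to $v_\ell\in X$, it is not in $A$. So $v_i\in X$, and hence $v_i\notin N[A]$. But then the rotation of $P$ with pivot $v_i$ is a derived path. Its end $v_{i+1}$ lies in $X$, contradicting $v_{i+1}\notin A'$.
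\end{proof}

We can now finish the proof. Let $s=a-|A|$. By (I) and Claim~\ref{cl:large} we have $1\leq s\leq|X|$. Take the set $X_0$ given by Lemma~\ref{lem:rot}, and replace $P$ by the path given by that lemma. The set $S=A\cup X_0$ has exactly $a$ vertices.

Let $L$ be the set of vertices of $X$ which have a predecessor outside $A$. By Claim~\ref{cl:stuck} and Lemma~\ref{lem:rot} we have $N(S)\subseteq N(A)\cup X_0^+\cup L^-$. Since $X_0$ contains the end of $P$, we have $|X_0^+|=s-1$, and so
\begin{equation}\label{eq:NS}
|N(S)|\leq|N(A)|+s-1+|L|.
\end{equation}

Let $\rho$ be the number of runs of $A$, and let $\eta$ be the number of heavy runs. Then $w(P,A)=\rho+\eta$, so (I) gives
\begin{equation}\label{eq:pot}
2|N(A)|-\rho\leq2|A|+\eta.
\end{equation}
Let $J$ be the set of the $\rho$ vertices which come immediately after a run of $A$. Then $J\subseteq N(A)$ and $J\cap L=\emptyset$.

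For part (a), note that the start $v_1$ of $P$ lies in none of $A$, $J$ and $L$. Claim~\ref{cl:stuck} gives $L\cup\{v_1\}\subseteq(E\setminus A)\cup(N(A)\setminus J)$. The vertices of the heavy runs lie in $E\cap A$, so
$$|L|+1\leq|E|-\eta+|N(A)|-\rho.$$
Combining this with~(\ref{eq:NS}) and~(\ref{eq:pot}), we obtain
$$|N(S)|\leq2|A|+s-2+|E|=2a-s-2+|E|\leq2a-3+|E|.$$
By assumption $|N(S)|\geq b+2a-3$. Hence $|E|\geq b$, which proves (a).

For part (b), we use $L\subseteq(X\cap E)\cup(N(A)\setminus J)$ and $\eta\leq|A|$. Now~(\ref{eq:NS}) and~(\ref{eq:pot}) give
$$|N(S)|\leq3|A|+s-1+|X\cap E|\leq3a-3+|X\cap E|.$$
Hence $|X\cap E|\geq b$. If $|P|=1$ we are done. Otherwise we close a cycle by an argument from~\cite{BBDK} (see also~\cite{PS}). Let $v_i$ be the first vertex of $P=v_1\dots v_\ell$ which lies in $N[X]$, so that $i\leq\ell-1$. Every pivot lies in $N[X]$, so by induction every derived path begins with $v_1\dots v_i$. Thus $v_i\notin X$, and $v_i$ is adjacent to the end of some derived path. It follows that $\{v_i,\dots,v_\ell\}$ is the vertex set of a cycle, or of an edge if $i=\ell-1$. This set contains $N[X]\cap V(P)$, so the cycle or edge encloses every vertex of $X\cap E$.
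\end{proof}

\section{Ramsey Numbers}\label{sec:Ramsey}

Throughout this section $G$ is the graph formed by the red edges of a 2-edge-coloured complete graph. A blue $K_{m_1,\dots,m_k}$ is then the same thing as a family of disjoint sets of orders $m_1,\dots,m_k$ with no edges of $G$ between them. We write $\mu_i=m_i-1$. One lemma handles both paths and long cycles.

\begin{lemma}\label{lem:induct}
Let $k\geq1$ and $1\leq m_1\leq\dots\leq m_k$. Suppose that one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $G$ contains no $P_n$, and $c_i=3\mu_i$ for all $i$.
\item $n\geq3$, $G$ contains no cycle of length at least $n$, and $c_i=4\mu_i+1$ for all $i$.
\end{enumerate}
If $|G|>\max\{(k-1)(n-1)+\mu_1,\ k\mu_k+\sum_{i<k}c_i\}$, then there is a blue $K_{m_1,\dots,m_k}$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$, let
$$\theta(j)=(k-j)(n-1)+(j-1)\mu_k+\sum_{i<j}c_i+\mu_j.$$
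The hypothesis says that $|G|>\max\{\theta(1),\theta(k)\}$. The difference
$$\theta(j+1)-\theta(j)=\mu_k-(n-1)+(c_j-\mu_j)+\mu_{j+1}$$
is nondecreasing in $j$. So $\theta$ is convex, and the hypothesis is equivalent to $|G|>\theta(j)$ holding for all $j$. We use it in this form, and argue by induction on $k$. For $k=1$ it says that $|G|\geq m_1$, which is all that we need.

Let $k\geq2$. We have $|G|\geq m_1$, so we can apply Theorem~\ref{thm:enclose} with $a=m_1$ and $b=m_k$. We use part (a) under (i), and part (b) under (ii). Either the conclusion of that part holds or its neighbourhood condition fails, which gives two cases.

\textbf{Case 1:} There is a set $B$ with $|B|=m_k$ and $|N[B]|\leq n-1$. Then $G-N[B]$ has more than $\theta(j)-(n-1)$ vertices for every $j\leq k-1$. Since $\mu_{k-1}\leq\mu_k$, this is at least the value at $j$ of the corresponding function for $m_1,\dots,m_{k-1}$. By induction there is a blue $K_{m_1,\dots,m_{k-1}}$ outside $N[B]$, and we add $B$ as the last part.

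\textbf{Case 2:} There is a set $S$ with $|S|=m_1$ and $|N[S]|\leq\mu_k+c_1$. Then $G-N[S]$ has more than $\theta(j)-\mu_k-c_1$ vertices for every $j\geq2$. This is exactly the value at $j-1$ of the corresponding function for $m_2,\dots,m_k$. By induction there is a blue $K_{m_2,\dots,m_k}$ outside $N[S]$, and we add $S$ as the first part.
\end{proof}

Theorem~\ref{thm:multi} is Lemma~\ref{lem:induct} under (i). Together with~(\ref{eq:Burr}), it shows that for $k\geq2$ the path $P_n$ is $K_{m_1,\dots,m_k}$-good whenever
\begin{equation}\label{eq:cond}
(k-1)(n-1)\geq k\mu_k+2\mu_1+3\sum_{1<i<k}\mu_i.
\end{equation}
Note that~(\ref{eq:cond}) implies $n\geq m_1$, so~(\ref{eq:Burr}) does apply.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
The graph $H$ is a spanning subgraph of some $K_{m_1,\dots,m_k}$ with $\sigma(H)=m_1\leq\dots\leq m_k$. In~(\ref{eq:cond}) every $\mu_i$ has coefficient at most $k$, because the sum is empty when $k=2$. So the right-hand side of~(\ref{eq:cond}) is at most $k\sum_i\mu_i=k(h-k)$. Thus~(\ref{eq:threshold}) implies~(\ref{eq:cond}), and $R(P_n,H)\leq(k-1)(n-1)+\sigma(H)$. Equality follows from~(\ref{eq:Burr}).

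For the second statement, let $H$ be the complete $k$-partite graph with $k-1$ parts of order $1$ and one part of order $h-k+1$. (Ramsey numbers of paths versus these graphs were studied by Rousseau and Sheehan~\cite{RS}.) Let $n$ be the largest integer violating~(\ref{eq:threshold}). Then $(k-1)(n-1)<k(h-k)$, and $n-1\geq h-k$ since $h>k$. Take $k$ disjoint red cliques of order $h-k$, with blue edges between them. There is no red $P_n$. In a blue copy of $H$, each red clique would meet at most one part, and the large part would meet at least two cliques. This requires $k+1$ cliques, so there is no blue $H$. Therefore $R(P_n,H)\geq k(h-k)+1>(k-1)(n-1)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The right-hand side of~(\ref{eq:cond}) is at most
$$k\mu_k+(3k-4)\mu_{k-1}=(k-1)(2\mu_k+2\mu_{k-1})-(k-2)(\mu_k-\mu_{k-1}).$$
So~(\ref{eq:cond}) holds when $n-1\geq2\mu_k+2\mu_{k-1}$, which proves (a).

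For (b), let $m_1\leq\dots\leq m_{k+1}$ be the orders of the parts of $T_{k+1}(n)$, so that $m_1=\lfloor n/(k+1)\rfloor$. There are at least four parts, and their orders differ by at most one. Hence $2m_{k+1}+2m_k\leq m_{k+1}+m_k+m_{k-1}+m_{k-2}+2\leq n+2$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
The lower bound is given by the colouring for~(\ref{eq:Burr}), whose red components have fewer than $n$ vertices. For the upper bound we use Lemma~\ref{lem:induct} under (ii). Since $n-1\geq2\mu_k+3\mu_{k-1}+1$, we have
\begin{align*}
k\mu_k+\sum_{i<k}(4\mu_i+1)-\mu_1&\leq k\mu_k+(4k-5)\mu_{k-1}+k-1\\
&\leq(k-1)(2\mu_k+3\mu_{k-1}+1)\leq(k-1)(n-1).
\end{align*}
So the maximum in the lemma equals $(k-1)(n-1)+m_1-1$, as required.
\end{proof}

\section{Remarks}\label{sec:remarks}

We end with some questions which our results leave open.

\begin{itemize}
\item
Theorem~\ref{thm:good} is optimal in terms of $|H|$ and $\chi(H)$, but it does not give the threshold for each individual graph $H$, which was asked for in~\cite{PS}. For $m_1\leq m_2$, an example in~\cite{PS} shows that $P_n$ is not $K_{m_1,m_2}$-good when $n=2m_2-2$. Corollary~\ref{cor:main} shows that it is good for $n\geq2m_2+2m_1-3$. These bounds meet when $m_1=1$, and one might guess that $n\geq2m_2-1$ is always enough. This is false.

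\begin{proposition}\label{prop:example}
Let $s\geq1$, $t\geq2$, $m=4s+1$ and $n=9s+1$. Then $P_n$ is not $K_m^t$-good.
\end{proposition}

\begin{proof}
Take disjoint sets $W$, $Y$ and $Z$ with $|W|=|Y|=6s+1$ and $|Z|=s-1$. Colour red all edges inside $Y\cup Z$, all edges between $W$ and $Z$, and a perfect matching between $W$ and $Y$. Add $t-2$ further disjoint red cliques of order $n-1$, and colour all other edges blue. This colouring has $(t-1)(n-1)+m$ vertices.

On a red path, every vertex of $W$ other than the start and the end has a path-neighbour in $Z$. So a red path in $W\cup Y\cup Z$ has at most $2|Z|+2$ vertices in $W$, and at most $|Y|+3|Z|+2=n-1$ vertices in total. Thus there is no red $P_n$.

Suppose that there is a blue $K_m^t$. Each red clique meets at most one of its parts, so two parts lie in $W\cup Y\cup Z$, and one of these lies in $W$. This part and its red neighbours make up $2m+|Z|=9s+1$ of the $13s+1$ vertices of $W\cup Y\cup Z$. Only $4s<m$ vertices remain for the other part, a contradiction.
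\end{proof}

So the least $c$ such that $P_n$ is $K_m^t$-good for all $m$ and all $n\geq cm$ lies between $9/4$ and $4$. We have not been able to determine it.

\item
The case $s=1$, $t=2$ of Proposition~\ref{prop:example} shows that $P_{10}$ is not $K_{5,5}$-good, so Corollary~\ref{cor:main}(b) fails for $k=1$. We do not know whether it holds for $k=2$.

\item
Kuang and Wang~\cite{KW} recently proved that there is a constant $C$ such that the cycle $C_n$ is $H$-good for all $n\geq C|H|$. Their examples show that $C\geq2$, and it is natural to ask whether $C=2$ works. A first step would be to replace $3a$ by $2a$, up to an additive constant, in Theorem~\ref{thm:enclose}(b). Our proof loses here because the vertices of heavy runs are enclosed by the path, but need not be enclosed by the cycle at its end.
\end{itemize}

\end{document}
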